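\documentclass{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathrm d}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Ent}{\mathrm{Ent}}

\title{The Sharp Damping Threshold for Semigroup Hessian Estimates\\ of Underdamped Langevin Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let the Hessian of the potential be bounded, with eigenvalues in $[m,M]$ outside a ball. We prove that the gradient and the Hessian of the underdamped Langevin semigroup applied to a Lipschitz function decay exponentially, with constants free of the dimension, when the damping rate exceeds $\sqrt M-\sqrt m$. This threshold is exact. At or below it, the decay fails for a smooth strongly convex potential in every dimension $d\ge4$. For strongly convex potentials we determine the worst-case exponential rate at every damping rate. With a weight of linear growth, the decay holds for all damping rates. No third derivative of the potential is needed: a bounded Hessian controls the velocity blocks, and $\frac13$ is the critical H\"older exponent for the position block.
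\end{abstract}

\section{Introduction}

The underdamped Langevin dynamics with potential $U$ on $\R^d$ and damping rate $\gamma>0$ is
\begin{equation}\label{eq:uld}
\D X_t=V_t\,\D t,\qquad \D V_t=-\bigl(\nabla U(X_t)+\gamma V_t\bigr)\D t+\sqrt{2\gamma}\,\D B_t .
\end{equation}
We write $Z_t=(X_t,V_t)$ for its solution and $\pi\propto\exp(-U(x)-\frac12|v|^2)$ for its invariant distribution. Its generator and its semigroup are
\[
\mathcal Lf=v\cdot\nabla_xf-(\nabla U+\gamma v)\cdot\nabla_vf+\gamma\Delta_vf,\qquad P_tf(z)=(e^{t\mathcal L}f)(z)=\E^z[f(Z_t)].
\]
Ye and Zhang \cite{YZ} proved the Hessian estimates
\begin{equation}\label{eq:YZ}
\begin{aligned}
\norm{\nabla^2_{vv}P_tf}_\infty+\norm{\nabla^2_{xv}P_tf}_\infty&\le C\min(1,t)^{-\frac12}e^{-\lambda t}\norm{\nabla f}_\infty,\\
\norm{\nabla^2_{xx}P_tf}_\infty&\le C\min(1,t)^{-\frac32}e^{-\lambda t}\norm{\nabla f}_\infty,
\end{aligned}
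\end{equation}
with $C$ and $\lambda>0$ independent of $d$. They assume that $\nabla^2U$ and $\nabla^3U$ are bounded by $M$, that $\nabla^2U\succeq mI_d$ outside a ball, and that $\gamma>(2M+m)/\sqrt m$. They ask whether the condition on $\gamma$ can be removed, and how the constants depend on $\gamma$.

This paper shows that the condition cannot be removed, and replaces it by the exact one. Suppose that $\nabla^2U$ is bounded and that $mI_d\preceq\nabla^2U\preceq MI_d$ outside a ball. The threshold is
\[
\gamma_*:=\sqrt M-\sqrt m .
\]
For $\gamma>\gamma_*$, Theorem~\ref{thm:main} proves \eqref{eq:YZ} with constants free of the dimension and an explicit rate $\lambda$. The first line of \eqref{eq:YZ} needs no further regularity. The second line holds if $\nabla^2U$ is H\"older continuous with an exponent above $\frac13$, and it can fail at the exponent $\frac13$. For $\gamma\le\gamma_*$ and $d\ge4$, Theorem~\ref{thm:lower} gives a smooth strongly convex potential for which \eqref{eq:YZ} is false.

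For strongly convex potentials the upper and lower bounds match at every damping rate. Define
\begin{equation}\label{eq:rate}
\lambda_*:=\begin{cases}\dfrac\gamma2-\dfrac{M-m}{2\sqrt{2(M+m)-\gamma^2}},&\gamma^2\le M+3m,\\[10pt]\dfrac\gamma2-\sqrt{\dfrac{\gamma^2}4-m},&\gamma^2>M+3m.\end{cases}
\end{equation}
This number has the sign of $\gamma-\gamma_*$. For $d\ge4$ and $t\ge1$ we prove that
\begin{equation}\label{eq:twosided}
C^{-1}e^{-\lambda_*t}\le\sup_{mI_d\preceq\nabla^2U\preceq MI_d}\ \sup_{\norm{\nabla f}_\infty\le1}\norm{\nabla^2_{vv}P_tf}_\infty\le Ce^{-\lambda_*t},
\end{equation}
where $C$ depends only on $m$, $M$ and $\gamma$. In particular, the Hessian can grow exponentially below the threshold.

A weighted estimate survives for every $\gamma>0$. By Theorem~\ref{thm:all}, \eqref{eq:YZ} holds at each state $z$ with the additional factor $\sqrt d+|\nabla U(0)|+|z|$, and the Poisson equation has a strong solution. Below the threshold, neither the dependence on $z$ nor the dependence on $d$ can be dropped from this factor. The unweighted estimate holds for all damping rates and all admissible potentials if and only if $d=1$.

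The decay above the threshold comes from a quadratic norm that contracts at large distances, a Girsanov coupling at bounded distances, and an argument of Harris type for the difference of two solutions. The short-time bounds come from a Duhamel formula for the gradient, in which $\nabla^2U$ is never differentiated. The lower bounds use a parametric resonance. Some coordinates of the dynamics act as a clock, and they rotate the Hessian felt by two other coordinates at the most unstable frequency.

Section~\ref{sec:related} discusses earlier work, and Section~\ref{sec:pre} sets up the notation and the assumptions. Section~\ref{sec:upper} states the semigroup estimates, Section~\ref{sec:lower} states the lower bounds, and Section~\ref{sec:conclusion} lists what remains open. The proofs are in Appendices~\ref{app:upper} and~\ref{app:lower}.

\section{Related works}\label{sec:related}

Three lines of work are relevant: (i) Wasserstein contraction; (ii) convergence to equilibrium at arbitrary damping; (iii) derivative estimates for the semigroup.

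For strongly convex potentials, synchronous coupling gives contraction in a quadratic norm when the damping is large \cite{DR,SZ}. Monmarch\'e \cite[Proposition~4]{Mon} obtains such a contraction for $\gamma>\sqrt M-\sqrt m$, and shows that a contraction with prefactor one in a fixed Euclidean norm can fail at low damping. Thus the number $\gamma_*$ is due to \cite{Mon}, and Theorem~\ref{thm:contraction}(i) below is an optimized form of this known computation. A failure with prefactor one does not exclude a bound $Ce^{-\lambda t}$ with $C>1$, which is what \eqref{eq:YZ} requires; see \cite{Mon26} for this distinction. For potentials that are convex only outside a ball and have an $L$-Lipschitz gradient, Schuh \cite{Schuh} proves a dimension-free $\mathcal W_1$ contraction under a threshold of order $L/\sqrt m$. Thresholds of this order also appear in \cite{SW,HN,YZ}. The weakest condition we know of in this setting is that of Chak and Monmarch\'e \cite{CM} for splitting schemes, which becomes $\gamma\ge2\sqrt L$ for small step sizes. Theorem~\ref{thm:contraction}(ii) reaches $\gamma_*$, which involves only the Hessian outside the ball. It shares with \cite{Schuh,CM} the use of synchronous coupling at large distances, and it combines the two distance regimes as Hairer and Mattingly do in \cite{HM}.

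At arbitrary damping, Eberle, Guillin and Zimmer \cite{EGZ} prove contraction in a weighted semimetric, with a rate that depends on the dimension. Hypocoercivity gives dimension-free convergence to $\pi$ in $L^2$ and in entropy \cite{Villani,GM,CLW}. For convex potentials it gives the accelerated rate $\sqrt m$ at $\gamma\asymp\sqrt m$ \cite{CLW,Lu}. The entropy decay behind Theorem~\ref{thm:all} is known in substance from \cite{Villani,GM}, and we include a short proof under our assumptions. Obstructions to acceleration are known in discrete time, for the heavy-ball method \cite{GTD} and for splitting schemes \cite{BR}. Our lower bounds concern the dynamics in continuous time.

The Bismut--Elworthy--Li (BEL) formula and the Girsanov shift that we use are those of Guillin and Wang \cite{GW}. The passage from gradient decay and short-time smoothing to Hessian decay follows \cite{Gorham,YZ}. The exponent $\frac13$ reflects the gain of $\frac23$ of a position derivative in kinetic Schauder estimates, as in \cite{Priola}, where the constants depend on the dimension.

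\section{Preliminaries}\label{sec:pre}

\subsection{Notations}

The symbol $|\cdot|$ is the Euclidean norm, and $\norm{\cdot}$ is the operator norm of a matrix or tensor. A direction $w=(w^x,w^v)\in\R^{2d}$ has a position block and a velocity block, and $\partial_wg=\nabla g\cdot w$. The law of $Z_t$ with $Z_0\sim\nu$ is $\nu P_t$. We write $\KL$ for the relative entropy, $\mathcal W_1$ for the Wasserstein-1 distance, and $\TV(\nu,\nu')=\sup_A|\nu(A)-\nu'(A)|$.

A \emph{weight} $\Psi$ is either the constant $1$ or the function
\[
\Psi_0(z):=\sqrt d+|\nabla U(0)|+|z| .
\]
Both weights are convex, $1$-Lipschitz and at least $1$. For a tensor field $g$, put $\norm g_\Psi:=\sup_z\norm{g(z)}/\Psi(z)$. For $\Psi=1$ this is $\norm g_\infty$. The regularity of the potential is measured by
\[
\Omega_U(\delta):=\sup_{|x-x'|\le\delta}\norm{\nabla^2U(x)-\nabla^2U(x')},\qquad D_\alpha:=\int_0^1\frac{\Omega_U(\delta)}{\delta^{1+\alpha}}\,\D\delta .
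\]
Thus $D_\alpha<\infty$ if $\nabla^2U$ is H\"older continuous with an exponent above $\alpha$. Under the assumptions of \cite{YZ}, both $D_0$ and $D_{1/3}$ are at most $\frac32M$.

\subsection{Assumptions}

\begin{assumption}[regularity]\label{ass:reg}
$U\in C^2(\R^d)$ and $\norm{\nabla^2U(x)}\le L$ for all $x$.
\end{assumption}

\begin{assumption}[convexity]\label{ass:conv}
For some $0<m<M\le L$ and $R\ge0$, $mI_d\preceq\nabla^2U(x)\preceq MI_d$ whenever $|x|\ge R$.
\end{assumption}

\begin{assumption}[damping]\label{ass:damp}
$\gamma>\gamma_*=\sqrt M-\sqrt m$.
\end{assumption}

Requiring $m<M$ costs nothing, since $M$ and $L$ may be increased. The setting of \cite{YZ} has $L=M$, and there the earlier threshold is more than $2\sqrt{M/m}$ times $\gamma_*$. If $\nabla^2U$ tends to a positive multiple of $I_d$ at infinity, then every $\gamma>0$ is admissible for a suitable $R$.

Unless stated otherwise, $C$ denotes a constant that depends only on $m,M,L,R,\gamma$, and only on $L,\gamma$ under Assumption~\ref{ass:reg} alone.

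\section{Semigroup estimates}\label{sec:upper}

\subsection{Short-time estimates}

\begin{theorem}[short time]\label{thm:short}
Under Assumption~\ref{ass:reg}, let $\Psi$ be a weight, let $f\in C^1(\R^{2d})$ satisfy $\norm{\nabla f}_\Psi\le1$, and let $0<t\le1$. Then
\begin{align}
\norm{\nabla P_tf}_\Psi+t^{\frac12}\bigl(\norm{\nabla^2_{vv}P_tf}_\Psi+\norm{\nabla^2_{xv}P_tf}_\Psi\bigr)+t\norm{\nabla^3_{vvv}P_tf}_\Psi&\le C,\label{eq:short1}\\
t^{\frac32}\norm{\nabla^2_{xx}P_tf}_\Psi&\le C(1+D_{1/3})&&\text{if }D_{1/3}<\infty,\label{eq:short2}\\
t\norm{\nabla^3_{xvv}P_tf}_\Psi&\le C(1+D_0)&&\text{if }D_0<\infty.\label{eq:short3}
\end{align}
In each case, the derivatives exist and are continuous. \emph{(Proof in Appendix~\ref{app:short}.)}
\end{theorem}

The powers of $t$ are optimal by \cite{YZ}. The exponent $\frac13$ is optimal too.

\begin{lemma}\label{lem:third}
Let $d=1$, $U'(0)=0$, $U''(x)=2+\operatorname{sgn}(x)\min(|x|,1)^{1/3}$ and $f(x,v)=v$. For every $\gamma>0$ and all small $t>0$, the function $x\mapsto\partial_xP_tf(x,0)$ is not Lipschitz near $0$. \emph{(Proof in Appendix~\ref{app:third}.)}
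\end{lemma}

To state the long-time results, put $\hat t=\min(1,t)$ and
\begin{align*}
\mathcal N_t^\Psi(f):={}&\norm{\nabla P_tf}_\Psi+\hat t^{\frac12}\bigl(\norm{\nabla^2_{vv}P_tf}_\Psi+\norm{\nabla^2_{xv}P_tf}_\Psi\bigr)+\frac{\hat t^{\frac32}\norm{\nabla^2_{xx}P_tf}_\Psi}{1+D_{1/3}}\\
&+\hat t\,\norm{\nabla^3_{vvv}P_tf}_\Psi+\frac{\hat t\,\norm{\nabla^3_{xvv}P_tf}_\Psi}{1+D_0},
\end{align*}
where a term is omitted if its denominator is infinite. Theorem~\ref{thm:short} and the semigroup property give
\begin{equation}\label{eq:transfer}
\mathcal N_t^\Psi(f)\le C\norm{\nabla P_{t-\hat t}f}_\Psi,\qquad t>0 .
\end{equation}
It therefore suffices to prove the decay of the gradient.

\subsection{Wasserstein contraction}

Define
\[
\bar m:=\frac{M+m}2,\qquad\varrho:=\frac{M-m}2,\qquad k:=\max\Bigl\{\bar m-\frac{\gamma^2}4,\ \frac{\gamma^2}4-m\Bigr\}>0,\qquad|z|_*^2:=k|x|^2+\Bigl|v+\frac\gamma2x\Bigr|^2 .
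\]
Let $\mathcal W_*$ be the Wasserstein-1 distance for the norm $|\cdot|_*$. Under Assumption~\ref{ass:damp} we have $\lambda_*>0$, and we set
\begin{equation}\label{eq:lambda}
\mathsf a:=\frac L{\lambda_*\sqrt k},\qquad\mathsf b:=\frac{LR}{\sqrt{\gamma\lambda_*}},\qquad\lambda:=\frac{\lambda_*\,(14\mathsf a)^{-4\mathsf b^2}}{22\bigl(1+\log(1+63\mathsf a\mathsf b)\bigr)} .
\end{equation}

\begin{theorem}[contraction]\label{thm:contraction}
Under Assumptions~\ref{ass:reg} and~\ref{ass:conv}, the following hold for all $z,z'\in\R^{2d}$ and $t\ge0$.
\begin{enumerate}
\item[(i)] If $R=0$, then $\mathcal W_*(\delta_zP_t,\delta_{z'}P_t)\le e^{-\lambda_*t}|z-z'|_*$ for every $\gamma>0$.
\item[(ii)] Under Assumption~\ref{ass:damp}, $\mathcal W_*(\delta_zP_t,\delta_{z'}P_t)\le C_0e^{-\lambda t}|z-z'|_*$, where $\lambda$ is given by \eqref{eq:lambda} and $C_0$ depends only on $\mathsf a$ and $\mathsf b$.
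\end{enumerate}
\emph{(Proof in Appendix~\ref{app:contraction}.)}
\end{theorem}

As $\gamma\to\infty$, we have $\gamma\lambda_*\to m$, $\mathsf a\to2L/m$ and $\mathsf b\to LR/\sqrt m$. Hence $\lambda$ has the order $1/\gamma$, which is the true order already for a quadratic potential.

\subsection{Uniform-in-time Hessian estimates}

The norms $|\cdot|_*$ and $|\cdot|$ are equivalent with constants free of $d$. So Theorem~\ref{thm:contraction} bounds $\norm{\nabla P_tf}_\infty$, and \eqref{eq:transfer} gives our main estimate.

\begin{theorem}[Hessian]\label{thm:main}
Under Assumptions~\ref{ass:reg}--\ref{ass:damp}, with $\lambda$ as in \eqref{eq:lambda}, every $f\in C^1(\R^{2d})$ with bounded gradient satisfies
\begin{equation}\label{eq:main}
\mathcal N_t^1(f)\le Ce^{-\lambda t}\norm{\nabla f}_\infty,\qquad t>0 .
\end{equation}
If $R=0$, then \eqref{eq:main} holds for every $\gamma>0$ with $\lambda_*$ in place of $\lambda$.
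\end{theorem}

\subsection{Arbitrary damping and the Poisson equation}

\begin{theorem}[every damping rate]\label{thm:all}
Under Assumptions~\ref{ass:reg} and~\ref{ass:conv}, let $\gamma>0$. Every $f\in C^1(\R^{2d})$ with bounded gradient satisfies
\begin{equation}\label{eq:all}
\norm{P_tf-\pi(f)}_{\Psi_0}+\mathcal N_t^{\Psi_0}(f)\le Ce^{-t/C}\norm{\nabla f}_\infty,\qquad t>0 .
\end{equation}
If $d=1$, then also $\mathcal N_t^1(f)\le C'e^{-t/C'}\norm{\nabla f}_\infty$, where $C'$ depends on $U$ and $\gamma$. \emph{(Proof in Appendices~\ref{app:all} and~\ref{app:one}.)}
\end{theorem}

\begin{corollary}[Poisson]\label{cor:poisson}
In the setting of Theorem~\ref{thm:all}, let $\phi:=\int_0^\infty(P_tf-\pi(f))\,\D t$. Then $\phi$ and $\nabla_v\phi$ are $C^1$, the equation $\mathcal L\phi=\pi(f)-f$ holds pointwise, and
\[
\norm{\nabla\phi}_\Psi+\norm{\nabla^2_{vv}\phi}_\Psi+\norm{\nabla^2_{xv}\phi}_\Psi\le C\norm{\nabla f}_\infty
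\]
for $\Psi=\Psi_0$. Under Assumption~\ref{ass:damp}, this bound holds for $\Psi=1$. \emph{(Proof in Appendix~\ref{app:all}.)}
\end{corollary}

\section{Sharpness of the damping condition}\label{sec:lower}

Let $\mathcal U_d$ be the class of $U\in C^\infty(\R^d)$ with
\[
\nabla U(0)=0,\qquad mI_d\preceq\nabla^2U\preceq MI_d,\qquad\norm{\nabla^3U}\le M\qquad\text{on }\R^d .
\]
These potentials satisfy the regularity and convexity assumptions of \cite{YZ} with $R=0$.

\begin{theorem}[lower bounds]\label{thm:lower}
Let $0<m<M$ and $\gamma>0$. There are $c,r_0>0$, depending only on $m,M,\gamma$, such that the following hold.
\begin{enumerate}
\item[(i)] For every $d\ge4$ there is $U\in\mathcal U_d$ such that, for each $t\ge1$, some linear function $f$ with $|\nabla f|=1$ satisfies
\[
\norm{\nabla P_tf}_\infty\ge ce^{-\lambda_*t},\qquad\norm{\nabla^2_{vv}P_tf}_\infty\ge ce^{-\lambda_*t}.
\]
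\item[(ii)] For each $t\ge1$ there are $d$, $U\in\mathcal U_d$ and a linear function $f$ with $|\nabla f|=1$ such that
\[
\sup_{|z|\le r_0}\norm{\nabla^2_{vv}P_tf(z)}\ge ce^{-\lambda_*t}.
\]
\item[(iii)] Let $d\in\{2,3\}$ and $\gamma\le c_0\gamma_*$, where $c_0>0$ is a universal constant. Then the conclusion of (i) holds for all large $t$, with $e^{\gamma t/2}$ in place of $e^{-\lambda_*t}$.
\end{enumerate}
\emph{(Proof in Appendix~\ref{app:lower}.)}
\end{theorem}

Part (i) and Theorem~\ref{thm:main} prove \eqref{eq:twosided}. Since $\lambda_*\le0$ for $\gamma\le\gamma_*$, Assumption~\ref{ass:damp} is necessary and sufficient for exponential decay over the whole class in each dimension $d\ge4$. The same holds for the $\mathcal W_1$ contraction with an arbitrary prefactor. Part (ii) shows that, for $\gamma\le\gamma_*$, no locally bounded function of $|z|$ alone can replace $\Psi_0$ in \eqref{eq:all}. Part (iii) locates the threshold in dimensions $2$ and $3$ up to a universal factor.

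Part (i) also excludes acceleration in the Lipschitz norm. Applying Theorem~\ref{thm:contraction}(i) to $U=\frac m2|x|^2$ shows that $\lambda_*\le2m/\gamma$. Hence no damping rate gives a worst-case rate above $2m/(\sqrt M-\sqrt m)$. In contrast, convergence to $\pi$ in $L^2$ and in entropy can have a rate of order $\sqrt m$ \cite{CLW,Lu}.

\section{Conclusion}\label{sec:conclusion}

The dimension-free Hessian estimates hold exactly when $\gamma>\sqrt M-\sqrt m$, and a weighted form holds at every damping rate. For strongly convex potentials, \eqref{eq:rate} is the exact worst-case rate.

We have not determined the exact thresholds in dimensions $2$ and $3$. The dependence on $\gamma$ is explicit in the rate \eqref{eq:lambda}, but we have not tracked it in the short-time constants. We have also not revisited the stochastic gradient application of \cite{YZ}, whose moment bounds use the stronger damping condition.

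\appendix

\section{Proofs of the semigroup estimates}\label{app:upper}

Under Assumption~\ref{ass:reg}, the map $z\mapsto Z_t$ is $C^1$ for each Brownian path. Its Jacobian solves
\[
\dot J_t=Q(X_t)J_t,\qquad J_0=I_{2d},\qquad Q(x):=\begin{pmatrix}0&I_d\\-\nabla^2U(x)&-\gamma I_d\end{pmatrix}.
\]
Write $J_{s,t}=J_tJ_s^{-1}$. For $s\le t\le1$, Gr\"onwall's inequality gives $\norm{J_{s,t}}\le C$ and $\E^z\Psi(Z_t)^2\le C\Psi(z)^2$. Hence, for $f\in C^1$ with $\norm{\nabla f}_\Psi<\infty$, dominated convergence gives $P_tf\in C^1$ and
\begin{equation}\label{eq:grad}
\nabla P_tf(z)=\E^z\bigl[J_t^\top\nabla f(Z_t)\bigr],\qquad\norm{\nabla P_tf}_\Psi\le C\norm{\nabla f}_\Psi\quad\text{for }t\le1 .
\end{equation}

\subsection{Girsanov shifts}

We recall the argument of \cite{GW} in the form we need.

\begin{lemma}\label{lem:shift}
Let $Z_0=z$. Let $\zeta_s\in\R^d$, $s\in[0,T]$, be an adapted $C^1$ path with Lipschitz derivative, such that $(\zeta_0,\dot\zeta_0)=z'-z$ and $\zeta_T=\dot\zeta_T=0$. Put
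\[
a_s:=\ddot\zeta_s+\gamma\dot\zeta_s+\nabla U(X_s+\zeta_s)-\nabla U(X_s),\qquad\mathcal D:=\exp\Bigl(-\frac1{\sqrt{2\gamma}}\int_0^Ta_s\cdot\D B_s-\frac1{4\gamma}\int_0^T|a_s|^2\D s\Bigr).
\]
Suppose that $\frac1{4\gamma}\int_0^T|a_s|^2\D s\le\mathcal E$ almost surely, for a constant $\mathcal E$. Then $P_Tg(z')=\E^z[g(Z_T)\mathcal D]$ for every Borel $g$ of at most linear growth, and $\KL(\delta_zP_T\,|\,\delta_{z'}P_T)\le\mathcal E$.
\end{lemma}

\begin{proof}
The process $Z_s+(\zeta_s,\dot\zeta_s)$ starts at $z'$ and equals $Z_T$ at time $T$. It solves \eqref{eq:uld} driven by $B_s+(2\gamma)^{-1/2}\int_0^sa_r\,\D r$, which is a Brownian motion under $\mathcal D\,\mathbb P$ by Girsanov's theorem. This gives the identity. By the data processing inequality, the relative entropy is at most $-\E\log\mathcal D\le\mathcal E$.
\end{proof}

\begin{lemma}[BEL formula]\label{lem:bel}
Let $0<t\le1$, and let $g$ be Borel with $\norm g_\Psi<\infty$. Then
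\begin{equation}\label{eq:bel}
\partial_wP_tg(z)=-\E^z\Bigl[g(Z_t)\int_0^t\eta_s\cdot\D B_s\Bigr],\qquad\int_0^t|\eta_s|^2\D s\le C\bigl(t^{-3}|w^x|^2+t^{-1}|w^v|^2\bigr),
\end{equation}
for an adapted process $\eta$ that is linear in $w$. In particular, $P_tg$ is locally Lipschitz and
\begin{equation}\label{eq:belbound}
\norm{\nabla_vP_tg}_\Psi\le Ct^{-\frac12}\norm g_\Psi,\qquad\norm{\nabla P_tg}_\Psi\le Ct^{-\frac32}\norm g_\Psi .
\end{equation}
If $g$ is continuous, then $P_tg\in C^1$. Moreover, $\KL(\delta_zP_1\,|\,\delta_{z'}P_1)\le C|z-z'|^2$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:shift} with $T=t$ and $\zeta=\varepsilon w^\circ$, where $w^\circ_s=(1-s/t)^2[(1+2s/t)w^x+sw^v]$. Then $|a_s|\le C|\varepsilon|(t^{-2}|w^x|+t^{-1}|w^v|)$. The choice $\varepsilon=t=1$ gives the entropy bound.

As $\varepsilon\to0$, the process $a_s/(\varepsilon\sqrt{2\gamma})$ converges boundedly to
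\[
\eta_s:=(2\gamma)^{-1/2}\bigl(\ddot w^\circ_s+\gamma\dot w^\circ_s+\nabla^2U(X_s)w^\circ_s\bigr).
\]
The density process $\mathcal D_s$ solves $\D\mathcal D_s=-(2\gamma)^{-1/2}\mathcal D_sa_s\cdot\D B_s$, and $\E|\mathcal D_s-1|^2\le e^{2\mathcal E}-1\to0$. By the It\^o isometry, $(\mathcal D-1)/\varepsilon\to-\int_0^t\eta_s\cdot\D B_s$ in $L^2$. This proves \eqref{eq:bel}, and the Cauchy--Schwarz inequality gives \eqref{eq:belbound}. For continuous $g$, both factors in \eqref{eq:bel} are continuous in $z$ with values in $L^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:short}}\label{app:short}

For $0<\delta\le1$, put $\Omega_g(\delta):=\sup_{|z-z'|\le\delta}|g(z)-g(z')|/\Psi(z)$. A direct mollification of $g$ would lose a power of $d$, so we take an infimal convolution first.

\begin{lemma}\label{lem:split}
For a continuous scalar function $g$ with $\norm g_\Psi<\infty$, there is $g_1\in C^1$ with $\norm{g-g_1}_\Psi+\delta\norm{\nabla g_1}_\Psi\le C\Omega_g(\delta)$. The constant is universal.
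\end{lemma}

\begin{proof}
Write $\Omega=\Omega_g(\delta)$, and define
\[
\tilde g(z):=\inf_{z'}\bigl\{g(z')+2\Omega\delta^{-1}(\Psi(z)+\Psi(z'))|z-z'|\bigr\}.
\]
If $|z-z'|>\delta$, cut the segment into at most $2|z-z'|/\delta$ pieces of length at most $\delta$. Since $\Psi$ is convex, this shows that $z'$ does no better than $z$ in the infimum. Hence the infimum is attained within distance $\delta$ of $z$, and $0\le g-\tilde g\le\Omega\Psi$. Testing the infimum at one point with the minimizer of the other gives
\[
|\tilde g(z_1)-\tilde g(z_2)|\le C\Omega\delta^{-1}\Psi(z_1)|z_1-z_2|\qquad\text{for }|z_1-z_2|\le\delta .
\]
Let $g_1$ be the convolution of $\tilde g$ with a smooth probability density supported in the ball of radius $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:short}]
Let $|w|=1$. Insert $J_t=I_{2d}+\int_0^tJ_{s,t}Q(X_s)\,\D s$ into \eqref{eq:grad} and use the Markov property. This gives
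\begin{equation}\label{eq:duhamel}
\partial_wP_tf=P_t\partial_wf+\int_0^tP_sh_{t-s}\,\D s,\qquad h_r:=\nabla_xP_rf\cdot w^v-\nabla_vP_rf\cdot\bigl(\nabla^2U\,w^x+\gamma w^v\bigr).
\end{equation}
Each $h_r$ is continuous, and $\norm{h_r}_\Psi\le C\norm{\nabla f}_\Psi$. Below we differentiate under the integral, which is justified each time by an integrable bound on a continuous derivative. The order of differentiation is immaterial, because a continuous function with continuous distributional derivatives is $C^1$.

\emph{Step 1: the velocity blocks.} By \eqref{eq:belbound} and \eqref{eq:duhamel}, $\nabla_v\partial_wP_tf$ exists, is continuous, and satisfies
\begin{equation}\label{eq:step1}
\norm{\nabla_v\partial_wP_tf}_\Psi\le C\bigl(t^{-\frac12}\norm{\partial_wf}_\Psi+t^{\frac12}\norm{\nabla f}_\Psi\bigr).
\end{equation}
This gives the bounds on $\nabla^2_{vv}$ and $\nabla^2_{xv}$.

\emph{Step 2: the position block.} Apply Lemma~\ref{lem:split} with $\delta=s^{3/2}$. Using \eqref{eq:grad} for $g_1$ and \eqref{eq:belbound} for $g-g_1$, we get
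\[
\norm{\nabla P_sg}_\Psi\le Cs^{-\frac32}\Omega_g(s^{\frac32}).
\]
Let $w^v=0$. By Step 1, $\Omega_{h_r}(\delta)\le C(\Omega_U(\delta)+\delta r^{-1/2})$. Therefore
\[
\norm{\nabla\partial_wP_tf}_\Psi\le Ct^{-\frac32}+C\int_0^t\Bigl(s^{-\frac32}\Omega_U(s^{\frac32})+(t-s)^{-\frac12}\Bigr)\D s\le C\bigl(t^{-\frac32}+D_{1/3}\bigr),
\]
which proves \eqref{eq:short2}.

\emph{Step 3: the third derivatives.} Let $g$ be continuous. Apply \eqref{eq:step1} at time $s/2$ to $P_{s/2}g$, with $w^x=0$. By \eqref{eq:belbound}, this gives $\norm{\nabla^2_{vv}P_sg}_\Psi\le Cs^{-1}\norm g_\Psi$. Combining this with Step 1 and Lemma~\ref{lem:split} for $\delta=s^{1/2}$ gives
\[
\norm{\nabla^2_{vv}P_sg}_\Psi\le Cs^{-1}\Omega_g(s^{\frac12}).
\]
Next, \eqref{eq:belbound} gives $\Omega_{P_sg}(\delta)\le C\min(1,\delta s^{-3/2})\norm g_\Psi\le C\delta^{1/3}s^{-1/2}\norm g_\Psi$. By \eqref{eq:duhamel}, every derivative of $P_rf$ in a unit direction then has modulus at most $C\delta^{1/3}r^{-1/2}$. Hence $\Omega_{h_r}(\delta)\le C(\delta^{1/3}r^{-1/2}+|w^x|\Omega_U(\delta))$, and
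\[
\norm{\nabla^2_{vv}\partial_wP_tf}_\Psi\le Ct^{-1}+C\int_0^t\Bigl(s^{-\frac56}(t-s)^{-\frac12}+|w^x|\,s^{-1}\Omega_U(s^{\frac12})\Bigr)\D s .
\]
For $w^x=0$ the right side is at most $Ct^{-1}$, which completes \eqref{eq:short1}. For general $w$ it is at most $C(t^{-1}+D_0)$, which proves \eqref{eq:short3}.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:third}}\label{app:third}

Take $t$ so small that $\norm{J_{s,s'}-I_2}\le\frac12$ for $0\le s\le s'\le t$ along every path. Let $X^\varepsilon$ be the position of the solution started at $(\varepsilon,0)$, with the same noise for all $\varepsilon\ge0$, and let $j^\varepsilon=\partial_\varepsilon X^\varepsilon$. Then $j^\varepsilon\ge\frac12$, so $X^\varepsilon-X^0\ge\varepsilon/2$. Also $\partial_xP_tf(\varepsilon,0)=\E\,\dot j^\varepsilon_t$.

The difference $y=j^0-j^\varepsilon$ has zero initial data and solves
\[
\ddot y+\gamma\dot y+U''(X^\varepsilon)y=\bigl(U''(X^\varepsilon)-U''(X^0)\bigr)j^0 .
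\]
Since $U''$ is nondecreasing, variation of constants gives $\dot y_t\ge\frac14\int_0^t(U''(X_s^0+\frac\varepsilon2)-U''(X_s^0))\,\D s$. By Fatou's lemma,
\[
\liminf_{\varepsilon\downarrow0}\frac{\partial_xP_tf(0,0)-\partial_xP_tf(\varepsilon,0)}\varepsilon\ge\frac1{24}\int_0^t\E\bigl[|X^0_s|^{-\frac23}\mathbf 1_{\{|X_s^0|<1\}}\bigr]\D s .
\]
We have $\E|X_s^0|^2\le Cs^3$. By Markov's inequality, the integrand is at least $1/(Cs)$ for small $s$, so the integral diverges. \qed

\subsection{Proof of Theorem~\ref{thm:contraction}}\label{app:contraction}

\emph{Step 1: a differential inequality.} Put $\Delta(x,\zeta):=\nabla U(x+\zeta)-\nabla U(x)-\bar m\zeta$. The norm $\norm{\nabla^2U-\bar mI_d}$ is at most $\varrho$ outside the ball of radius $R$, and at most $\varrho+2L$ inside it. A segment meets the ball in a length at most $2R$. Hence $|\Delta|\le\varrho|\zeta|+2L\min(|\zeta|,2R)$.

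Let $F(x,\zeta)$ be the projection of $\Delta(x,\zeta)$ onto the closed ball of radius $\varrho|\zeta|$ about the origin. It is continuous, and Lipschitz in $\zeta$ uniformly in $x$. It satisfies
\begin{equation}\label{eq:clip}
|F|\le\varrho|\zeta|,\qquad|\Delta-F|\le2L\min(|\zeta|,2R).
\end{equation}

Suppose that $\ddot\zeta+\gamma\dot\zeta+\bar m\zeta+F(X_s,\zeta)=\mathsf e_s$ for some forcing $\mathsf e$. Put $\xi=\dot\zeta+\frac\gamma2\zeta$, $N=|(\zeta,\dot\zeta)|_*$ and $k_0=\bar m-\gamma^2/4\le k$. Then $\dot\zeta=-\frac\gamma2\zeta+\xi$ and $\dot\xi=-\frac\gamma2\xi-k_0\zeta-F+\mathsf e$, so
\[
N\dot N=-\frac\gamma2N^2+\xi\cdot\bigl((k-k_0)\zeta-F+\mathsf e\bigr)\le\Bigl(-\frac\gamma2+\frac{k-k_0+\varrho}{2\sqrt k}\Bigr)N^2+N|\mathsf e| .
\]
If $\gamma^2\le M+3m$, then $k=k_0$. Otherwise $k-k_0+\varrho=2k$. In both cases the bracket equals $-\lambda_*$. Thus
\begin{equation}\label{eq:diffineq}
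\dot N\le-\lambda_*N+|\mathsf e| .
\end{equation}

The position difference of two solutions driven by the same noise solves this equation with $\mathsf e=F-\Delta$. If $R=0$, then $\mathsf e=0$, which proves (i) and also (ii) in this case.

From now on, let $R>0$ and $\lambda_*>0$. Write $r=|z-z'|_*$ and $r_1=4LR/\lambda_*$. By \eqref{eq:clip} and \eqref{eq:diffineq},
\begin{equation}\label{eq:sync}
\mathcal W_*(\delta_zP_t,\delta_{z'}P_t)\le\min\bigl\{e^{-\lambda_*t}r+r_1,\ e^{2\mathsf a\lambda_*t}r\bigr\}.
\end{equation}
We also have $\lambda_*^2\le L$ and $\lambda_*\sqrt k\le L$, so $\mathsf a\ge1$. Indeed, $\lambda_*\le\gamma/2$. In the first case of \eqref{eq:rate} we have $\gamma^2/4+k=\bar m$, and in the second we have $\lambda_*(\gamma/2+\sqrt k)=m$.

\emph{Step 2: coupling at bounded distances.} Let $Z_0=z$, and let $\bar\zeta$ solve the equation of Step 1 with $\mathsf e=0$ and initial data $z'-z$. Its norm satisfies $N_s\le e^{-\lambda_*s}r$.

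Let $T\ge1/\lambda_*$. Let $\chi$ equal $1$ up to time $T-1/\lambda_*$, and $1-3\vartheta^2+2\vartheta^3$ afterwards, where $\vartheta=1+\lambda_*(s-T)$. Then $|\dot\chi|\le\frac32\lambda_*$ and $|\ddot\chi|\le6\lambda_*^2$. We apply Lemma~\ref{lem:shift} to $\zeta=\chi\bar\zeta$.

Before time $T-1/\lambda_*$, the control is $a=(\Delta-F)(X,\bar\zeta)$. After this time,
\[
a=\chi(\ddot{\bar\zeta}+\gamma\dot{\bar\zeta})+\ddot\chi\bar\zeta+2\dot\chi\bigl(\dot{\bar\zeta}+\tfrac\gamma2\bar\zeta\bigr)+\nabla U(X+\chi\bar\zeta)-\nabla U(X).
\]
Since $|\ddot{\bar\zeta}+\gamma\dot{\bar\zeta}|\le M|\bar\zeta|$, this gives $|a|\le8L|\bar\zeta|+3\lambda_*N\le11LN/\sqrt k$. So the last interval contributes to $\frac1{4\gamma}\int|a|^2$ at most
\begin{equation}\label{eq:last}
\frac{121L^2r^2}{8k\gamma\lambda_*}e^{-2(\lambda_*T-1)}=242\,\mathsf a^2\mathsf b^2\Bigl(\frac r{r_1}\Bigr)^2e^{-2(\lambda_*T-1)} .
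\end{equation}

We use the inequalities $\TV\le\sqrt{\KL/2}$ and $\TV\le1-\frac12e^{-\KL}$ \cite[Section~2.4]{Tsy}. The choice $T=1/\lambda_*$ gives
\begin{equation}\label{eq:tvsmall}
\TV(\delta_zP_t,\delta_{z'}P_t)\le11\mathsf a\mathsf b\,r/r_1,\qquad t\ge1/\lambda_* .
\end{equation}
Now fix $T=\lambda_*^{-1}(1+\log(1+63\mathsf a\mathsf b))$, and let $r\le4r_1$. Then \eqref{eq:last} is at most $1$. On the first interval, \eqref{eq:clip} gives $|a_s|\le4LR\min(8\mathsf ae^{-\lambda_*s},1)$. This interval contributes at most $4\mathsf b^2(\log(8\mathsf a)+\frac12)\le4\mathsf b^2\log(14\mathsf a)$. Therefore
\begin{equation}\label{eq:doeblin}
\TV(\delta_zP_T,\delta_{z'}P_T)\le1-\mathsf p\quad\text{if }r\le4r_1,\qquad\mathsf p:=\frac1{2e}(14\mathsf a)^{-4\mathsf b^2}.
\end{equation}

\emph{Step 3: iteration.} Put $\beta=\mathsf p/(2r_1)$ and $d_\beta=\TV+\beta\mathcal W_*$. Note that $e^{-\lambda_*T}\le\frac12$. If $r\le4r_1$, then \eqref{eq:sync} and \eqref{eq:doeblin} give
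\[
d_\beta(\delta_zP_T,\delta_{z'}P_T)\le1-\frac{\mathsf p}2+\frac{\beta r}2 .
\]
If $r>4r_1$, then $\beta r>2\mathsf p$, and \eqref{eq:sync} gives the bound $1+\frac34\beta r$. Since $\mathsf p\le\frac12$, both bounds are at most $(1-\frac{\mathsf p}4)(1+\beta r)$.

For distinct distributions $\nu,\nu'$ with finite first moments, write $\nu-\nu'=\epsilon(\nu_1-\nu_1')$, where $\nu_1,\nu_1'$ are probability distributions and $\epsilon=\TV(\nu,\nu')$. By Kantorovich--Rubinstein duality, $d_\beta$ is a norm of the difference of its arguments. Integrating against a $\mathcal W_*$-optimal coupling of $\nu_1$ and $\nu_1'$ gives
\[
d_\beta(\nu P_T,\nu'P_T)\le\Bigl(1-\frac{\mathsf p}4\Bigr)\epsilon\bigl(1+\beta\mathcal W_*(\nu_1,\nu_1')\bigr)=\Bigl(1-\frac{\mathsf p}4\Bigr)d_\beta(\nu,\nu').
\]

For $1/\lambda_*\le t\le1/\lambda_*+T$, \eqref{eq:sync} and \eqref{eq:tvsmall} give $d_\beta(\delta_zP_t,\delta_{z'}P_t)\le C_0\beta r$, where $C_0$ depends only on $\mathsf a,\mathsf b$. Since $\lambda\le\mathsf p/(4T)$, iterating and dividing by $\beta$ proves (ii) for $t\ge1/\lambda_*$, after enlarging $C_0$. Smaller times are covered by \eqref{eq:sync}. \qed

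\subsection{Proofs of \eqref{eq:all} and Corollary~\ref{cor:poisson}}\label{app:all}

We use the convexifying function of \cite{YZ},
\[
E(x):=\int_0^{|x|}\max\Bigl\{0,\Bigl(L+\frac m2\Bigr)\min(r,R)-\frac m2(r-R)_+\Bigr\}\D r .
\]
It satisfies $0\le E\le C$ and $\nabla E(0)=0$, its gradient is Lipschitz, and $U+E$ is $\frac m2$-strongly convex. The Bakry--\'Emery criterion, the Holley--Stroock perturbation lemma and tensorization give the log-Sobolev inequality for $\pi$. The Otto--Villani theorem then gives the transport inequality \cite[Chapters~5 and~9]{BGL}. That is, for positive Lipschitz $h$ and probability distributions $\nu$,
\begin{equation}\label{eq:lsi}
\Ent_\pi(h)\le C\pi\bigl(|\nabla h|^2/h\bigr),\qquad\mathcal W_1(\nu,\pi)^2\le C\,\KL(\nu\,|\,\pi),
\end{equation}
where $\Ent_\pi(h)=\pi(h\log h)-\pi(h)\log\pi(h)$. Integration by parts shows that $x\cdot\nabla(U+E)$ has mean $d$ under the distribution proportional to $e^{-U-E}$. By strong convexity and the bound on $E$, this gives $\pi(|z|^2)\le C(d+|\nabla U(0)|^2)$.

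Let $h$ be Borel and bounded between two positive constants. Let $S$ be the stochastic integral in \eqref{eq:bel} for $t=1$ and $|w|=1$. Then $\E e^{\vartheta S}\le e^{C\vartheta^2}$ for all $\vartheta\in\R$. The variational inequality for the entropy gives
\[
-\vartheta\,\partial_wP_1h\le P_1(h\log h)-P_1h\log P_1h+C\vartheta^2P_1h .
\]
Optimizing in $\vartheta$ and $w$ gives $|\nabla P_1h|^2/P_1h\le C(P_1(h\log h)-P_1h\log P_1h)$. We integrate against the invariant distribution $\pi$ and use \eqref{eq:lsi}:
\[
\Ent_\pi(P_1h)\le C\bigl(\Ent_\pi(h)-\Ent_\pi(P_1h)\bigr).
\]
Hence $\Ent_\pi(P_1h)\le e^{-1/C}\Ent_\pi(h)$. By truncation and lower semicontinuity, this extends to all densities of finite entropy. The adjoint of $P_1$ in $L^2(\pi)$ is $P_1$ conjugated by $v\mapsto-v$, and this reflection preserves $\pi$. Therefore $\KL(\nu P_1\,|\,\pi)\le e^{-1/C}\KL(\nu\,|\,\pi)$.

By convexity of the relative entropy and Lemma~\ref{lem:bel},
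\[
\KL(\delta_zP_1\,|\,\pi)\le\int\KL(\delta_zP_1\,|\,\delta_{z'}P_1)\,\pi(\D z')\le C\Psi_0(z)^2 .
\]
The relative entropy is nonincreasing in time. So \eqref{eq:lsi} gives
\[
\norm{P_tf-\pi(f)}_{\Psi_0}\le Ce^{-t/C}\norm{\nabla f}_\infty,\qquad t\ge1 .
\]
For $t\le1$, the same bound follows from \eqref{eq:grad} and the moment bound for $\pi$. Applying \eqref{eq:belbound} at time $1$ to $P_{t-1}f-\pi(f)$, and \eqref{eq:grad} for $t\le1$, gives $\norm{\nabla P_tf}_{\Psi_0}\le Ce^{-t/C}\norm{\nabla f}_\infty$. With \eqref{eq:transfer}, this proves \eqref{eq:all}.

The regularity and the bounds in Corollary~\ref{cor:poisson} follow by integrating \eqref{eq:all} and \eqref{eq:main} in time. Since $X$ has finite variation, It\^o's formula applies to $\phi$ and gives
\[
\int_0^tP_s\mathcal L\phi\,\D s=P_t\phi-\phi=\int_0^t\bigl(\pi(f)-P_sf\bigr)\D s .
\]
Dividing by $t$ and letting $t\to0$ gives the Poisson equation. \qed

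\subsection{Proof of Theorem~\ref{thm:all} for $d=1$}\label{app:one}

In this subsection, constants may depend on $U$ and $\gamma$. Let $b(z)=(v,-U'(x)-\gamma v)$ be the drift, and let $\mathcal H=U(x)+\frac12v^2+\eta xv$. Then
\[
b\cdot\nabla\mathcal H=-(\gamma-\eta)v^2-\eta xU'-\eta\gamma xv,\qquad b\cdot\nabla\mathcal H+2\gamma\mathcal H=2\gamma U+\eta v^2-\eta xU'+\eta\gamma xv .
\]
For large $|x|$, both $U$ and $xU'$ are comparable to $x^2$. Fix $\eta>0$ small. Then there is $\epsilon>0$ such that, for large $|z|$, we have $\mathcal H\asymp|z|^2\asymp|b(z)|^2$ and
\[
-2(\gamma-\epsilon)\mathcal H\le b\cdot\nabla\mathcal H\le-2\epsilon\mathcal H .
\]

Fix $T>0$, and let $\bar z_t$ solve the equation without noise from $z$. Since $b$ is Lipschitz, $|\bar z_t|\ge c_T|z|$ on $[0,T]$ for large $|z|$. So $u_t=b(\bar z_t)/|b(z)|$ satisfies
\begin{equation}\label{eq:ratio}
C^{-1}e^{-(\gamma-\epsilon)(t-s)}\le|u_t|/|u_s|\le Ce^{-\epsilon(t-s)},\qquad0\le s\le t\le T,
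\end{equation}
with $C$ independent of $T$. It\^o's formula gives $\D b(Z_t)=Q(X_t)b(Z_t)\,\D t+\sqrt{2\gamma}\,(1,-\gamma)^\top\D B_t$. By Gr\"onwall's inequality,
\[
|J_tb(z)-b(Z_t)|+|b(Z_t)-b(\bar z_t)|\le C_T\sup_{[0,T]}|B| .
\]
Hence, for large $|z|$ and on the event $\{\sup_{[0,T]}|B|\le|z|^{1/2}\}$, the bounds \eqref{eq:ratio} hold with $4C$ for $u_t=J_tb(z)/|b(z)|$. We use this $u_t$ from now on.

Let $w$ be a unit vector orthogonal to $u_0$, and write $J_tw=\beta_tu_t+\xi_t$ with $\xi_t\perp u_t$. Since $\det J_t=e^{-\gamma t}$, we have $|\xi_t|=e^{-\gamma t}/|u_t|\le Ce^{-\epsilon t}$. Differentiating $\beta_t=J_tw\cdot u_t/|u_t|^2$ gives $\dot\beta_t=\xi_t\cdot(Q+Q^\top)u_t/|u_t|^2$. Therefore
\[
|\beta_T||u_T|\le C\int_0^T|\xi_s|\frac{|u_T|}{|u_s|}\,\D s\le CTe^{-\epsilon T}.
\]
So $\norm{J_T}\le C(1+T)e^{-\epsilon T}$ on the event. Choose $T$ so that this is at most $\frac14$. We always have $\norm{J_T}\le C_T$, and the probability of the event tends to $1$ as $|z|\to\infty$. Thus $\E^z\norm{J_T}\le\frac12$ outside a ball.

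Using \eqref{eq:grad} outside this ball and \eqref{eq:all} inside it gives
\[
\norm{\nabla P_{t+T}f}_\infty\le\max\Bigl\{\tfrac12\norm{\nabla P_tf}_\infty,\ Ce^{-t/C}\norm{\nabla f}_\infty\Bigr\}.
\]
Iteration gives the exponential decay of the gradient, and \eqref{eq:transfer} completes the proof. \qed

\section{Proofs of the lower bounds}\label{app:lower}

We identify $\R^2$ with $\mathbb C$, and write $\langle\cdot,\cdot\rangle$ for the real inner product. We fix two smooth functions on $\R$.
\begin{itemize}
\item The function $\varphi$ vanishes on $(-\infty,0]$. It satisfies $0\le\varphi''\le1$, $|\varphi'''|\le\frac18$, and $\varphi''=1$ on $[9,\infty)$.
\item The function $\tau_0$ takes values in $[0,1]$, is supported in $[-\frac12,\frac12]$, and has $\tau_0(0)=1$.
\end{itemize}

\subsection{A model equation}

Each construction converges to a planar equation of the form
\begin{equation}\label{eq:model}
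\ddot y+\gamma\dot y+H_sy+\beta_s\varphi'(\langle y,e_s\rangle)e_s=\sqrt{2\gamma}\,\dot B,\qquad y_0=0,\quad\dot y_0=re_0 .
\end{equation}
Here $H_s$ is a symmetric matrix, $e_s$ is a unit vector and $\beta_s\ge0$, all continuous in $s$. We assume that $\beta_0>0$, and that $\beta_s=0$ for $s\ge\delta$. The short nonlinear phase turns a lower bound on the gradient into a lower bound on the Hessian.

\begin{lemma}\label{lem:model}
Let $u$ solve $\ddot u+\gamma\dot u+H_su=0$, with $\langle e_s,u_s\rangle>0$ on $[0,\delta]$. Define
\[
f_t(y,\dot y):=\frac{\langle y,\dot u_t\rangle-\langle\dot y,u_t\rangle}{|(u_t,\dot u_t)|},\qquad g_t(r):=\E f_t(y_t,\dot y_t).
\]
Then $f_t$ is linear with $|\nabla f_t|=1$. There is $r_0>0$ such that, for all $t\ge\delta$,
\begin{equation}\label{eq:second}
g_t(r_0)+g_t(-r_0)-2g_t(0)\ge\frac{e^{-\gamma t}}{|(u_t,\dot u_t)|}.
\end{equation}
\end{lemma}

\begin{proof}
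Apply It\^o's formula to $e^{\gamma s}(\langle y_s,\dot u_s\rangle-\langle\dot y_s,u_s\rangle)$. The terms with $H_s$ cancel by symmetry. For $t\ge\delta$ we obtain
\[
e^{\gamma t}|(u_t,\dot u_t)|\,g_t(r)=-r\langle e_0,u_0\rangle+G(r),\qquad G(r):=\int_0^\delta e^{\gamma s}\beta_s\langle e_s,u_s\rangle\,\E\varphi'(\langle y_s,e_s\rangle)\,\D s .
\]
The function $G$ is finite, nonnegative and independent of $t$. For $r>0$ and $s\le\delta$, Gr\"onwall's inequality gives $|y_s-rse_0|\le Cs(rs+\sup_{[0,\delta]}|B|)$. So $\langle y_s,e_s\rangle\to\infty$ as $r\to\infty$, for all small $s>0$. By Fatou's lemma, $G(r)\to\infty$. Choose $r_0$ with $G(r_0)\ge2G(0)+1$.
\end{proof}

We use Lemma~\ref{lem:model} as follows. Let $w$ be the unit velocity direction given by $e_0$. For any state $z$, the second difference $P_tf(z+r_0w)+P_tf(z-r_0w)-2P_tf(z)$ is at most
\begin{equation}\label{eq:use}
\min\Bigl\{2r_0\norm{\nabla P_tf}_\infty,\ r_0^2\sup_{|r|\le r_0}\norm{\nabla^2_{vv}P_tf(z+rw)}\Bigr\}.
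\end{equation}
It thus suffices to approximate the left side of \eqref{eq:second} by such second differences.

\subsection{Proof of Theorem~\ref{thm:lower}(i) and (ii)}

\emph{Step 1: the rotating Hessian.} Put $\mu=\gamma/2-\lambda_*$ and $k_0=\bar m-\gamma^2/4$. If $\gamma^2\le M+3m$, then $k=k_0\ge\varrho/2$ and $\mu=\varrho/(2\sqrt k)\le\sqrt k$. Otherwise $k+k_0=\varrho$ and $\mu=\sqrt k$. Set $\omega=\sqrt{k-\mu^2}$. In both cases,
\begin{equation}\label{eq:root}
(-\mu+i\omega)^2+k_0=\varrho\,\frac{\mu-i\omega}{\sqrt k}=\varrho\,\frac{\bar u_0}{u_0},\qquad u_0:=\sqrt k+\mu+i\omega .
\end{equation}
In \eqref{eq:model}, choose
\[
e_s=e^{i\omega s},\qquad H_sy=\bar my+\varrho\bigl(y-2\langle y,e_s\rangle e_s\bigr)=\bar my-\varrho e^{2i\omega s}\bar y,\qquad\beta_s=\varrho\tau_0(s).
\]
By \eqref{eq:root}, $u_s=u_0e^{(-\gamma/2-\mu+i\omega)s}$ solves $\ddot u+\gamma\dot u+H_su=0$, and $\langle e_s,u_s\rangle>0$ for all $s$. So Lemma~\ref{lem:model} applies with $\delta=\frac12$. The right side of \eqref{eq:second} is a constant multiple of $e^{-\lambda_*t}$.

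\emph{Step 2: the potential.} Write $x=(p,y)\in\R^n\times\mathbb C$ with $n=d-2$. Let $\theta:(0,\infty)\to\R$ and $\tau:(0,\infty)\to[0,1]$ be smooth, with
\begin{equation}\label{eq:K}
r^j\bigl(|\theta^{(j)}(r)|+|\tau^{(j)}(r)|\bigr)\le K,\qquad j=1,2,3 .
\end{equation}
Fix a smooth function $g$ with $g=0$ on $(-\infty,1]$, $0\le g'\le1$, and $g'=1$ on $[2,\infty)$. For $0<\varepsilon<1$ and $\ell_0\ge1$, define
\begin{gather*}
a=\langle y,e^{i\theta(|p|)}\rangle,\qquad q=\tfrac12|y|^2-a^2+\tau(|p|)\varphi(a),\\
\ell=\sqrt{\ell_0^2+|y|^2},\qquad\sigma=\log\frac{|p|}\ell,\qquad\chi=1-e^{-g(\varepsilon\sigma)},\qquad U=\frac{\bar m}2|x|^2+\varrho\,\chi q .
\end{gather*}
The product $\chi q$ is set to zero where $\sigma\le1/\varepsilon$, which includes a neighborhood of $\{p=0\}$. So $U$ is smooth and $\nabla U(0)=0$.

In this step, $C$ depends only on $K$. We work on $\{\sigma\ge1/\varepsilon\}$, where $\ell/|p|=e^{-\sigma}\le1$. The block $\nabla^2_{yy}q$ has the eigenvalues $1$ and $-1+\tau\varphi''$. By \eqref{eq:K}, the other blocks of $\nabla^2q$ have norm at most $Ce^{-\sigma}$. Hence
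\begin{gather*}
|q|\le|y|^2,\qquad|\nabla q|\le C\ell,\qquad\norm{\nabla^2q}\le1+Ce^{-\sigma},\qquad\norm{\nabla^3q}\le\tfrac18(1+Ce^{-\sigma})^3+C/\ell,\\
\norm{\nabla^j\chi}\le C\varepsilon(1-\chi)\ell^{-j},\qquad j=1,2,3 .
\end{gather*}
Since $1-\chi\ge e^{-\varepsilon\sigma}$, we also have $e^{-\sigma}\le e^{1-1/\varepsilon}(1-\chi)\le\varepsilon(1-\chi)$. Therefore
\[
\norm{\nabla^2(\chi q)}\le\chi+C\varepsilon(1-\chi),\qquad\norm{\nabla^3(\chi q)}\le\tfrac18(1+C\varepsilon)^3+C/\ell_0 .
\]
Choose $\varepsilon$ small and $\ell_0$ large, depending only on $K$, so that these bounds are at most $1$ and $2$ respectively. Then $U\in\mathcal U_d$.

The gradient of $\chi q$ vanishes on $\{y=0\}$, so $|\nabla(\chi q)|\le|y|$ everywhere. Moreover, $|\nabla_y(\chi q)-\nabla_yq|\le C(1-\chi)|y|$, and $\chi\to1$ as $|p|\to\infty$, uniformly for bounded $y$.

\emph{Step 3: the limit.} Consider a sequence of such potentials with a common $K$, in which $n$ may vary. Start each solution at $y_0=0$, $\dot y_0=re_0$, and use the same Brownian motion $B^y$ for the $y$-components. Let $p^0$ solve the linear equation $\ddot p+\gamma\dot p+\bar mp=\sqrt{2\gamma}\,\dot B^p$, with the initial data and the noise of $p$. Suppose that, for each $s\in(0,t]$,
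\begin{equation}\label{eq:clock}
|p_s^0|\to\infty,\qquad e^{i\theta(|p^0_s|)}\to\tilde e_s,\qquad\tau(|p_s^0|)\to\tilde\tau_s\qquad\text{in probability},
\end{equation}
where $\tilde e$ and $\tilde\tau$ are deterministic and continuous.

Since $|\nabla(\chi q)|\le|y|$, Gr\"onwall's inequality gives, on $[0,t]$,
\[
|y_s|+|\dot y_s|+|p_s-p_s^0|\le C_t\Bigl(|r|+\sup_{[0,t]}|B^y|\Bigr),
\]
uniformly along the sequence. By \eqref{eq:K}, the limits \eqref{eq:clock} then hold for $p_s$ too. Consider the model \eqref{eq:model} of Step 1, with $(\tilde e_s,\tilde\tau_s)$ in place of $(e_s,\tau_0(s))$ in its coefficients. By Step 2, the difference between $\nabla_yU(p_s,y_s)$ and the force of this model at $y_s$ tends to zero in probability. It is bounded by $C|y_s|$, so it tends to zero in $L^1(\D s\otimes\mathbb P)$. The force of the model is Lipschitz. By Gr\"onwall's inequality, $(y_t,\dot y_t)$ converges in $L^1$ to the solution of the model.

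\emph{Step 4: proof of (i).} Fix $n\ge2$, and let $-\kappa+i\nu$ be a root of $\zeta^2+\gamma\zeta+\bar m$, so that $\kappa>0$. Choose $T_0\ge1$ with $\omega T_0\in2\pi\mathbb Z$, and put
\[
A_j=e^{\kappa T_0j^2},\qquad\theta(r)=-\frac\omega\kappa\log r,\qquad\tau(r)=\sum_{j\ge1}\tau_0\Bigl(\frac1\kappa\log\frac{A_j}r\Bigr).
\]
The summands have disjoint supports, and \eqref{eq:K} holds. This defines a single potential $U\in\mathcal U_d$.

Start from $p_0=A_j$ and $\dot p_0=(-\kappa+i\nu)A_j$ in a fixed plane $\mathbb C\subset\R^n$. Then $|p^0_s|/A_j\to e^{-\kappa s}$ as $j\to\infty$. So \eqref{eq:clock} holds with $\tilde e_s=e^{i\omega s}$ and $\tilde\tau_s=\tau_0(s)$. Regard $f_t$ as a linear function on $\R^{2d}$. By Step 3, the second differences of $P_tf_t$ at these initial states converge to the left side of \eqref{eq:second}. Now \eqref{eq:use} proves (i).

\emph{Step 5: proof of (ii).} Fix $t\ge1$, and start from $p_0=\dot p_0=0$. The coordinates of $p_s^0$ are independent centered Gaussian variables with variance
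\[
\Sigma(s)=2\gamma\int_0^s\Gamma(s')^2\,\D s',\qquad\ddot\Gamma+\gamma\dot\Gamma+\bar m\Gamma=0,\quad\Gamma(0)=0,\quad\dot\Gamma(0)=1 .
\]
The zeros of $\Gamma$ are isolated, so $\Sigma$ is strictly increasing. Hence there are smooth compactly supported functions $\Theta:\R\to\R$ and $\mathsf T:\R\to[0,1]$ such that $\Theta(\Sigma(s))$ and $\mathsf T(\Sigma(s))$ are as close as we like to $\omega s$ and $\tau_0(s)$, uniformly on $[0,t]$. By Gr\"onwall's inequality, we can choose them so that the corresponding model satisfies \eqref{eq:second} at time $t$ with half of its right side, for the same $r_0$ and $f_t$.

Take $\theta(r)=\Theta(r^2/n)$ and $\tau(r)=\mathsf T(r^2/n)$. Then \eqref{eq:K} holds with $K$ independent of $n$. By the law of large numbers, $|p^0_s|^2/n\to\Sigma(s)$ as $n\to\infty$, which gives \eqref{eq:clock}. For large $n$, Step 3 and \eqref{eq:use} at $z=0$ prove (ii). \qed

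\subsection{Proof of Theorem~\ref{thm:lower}(iii)}

It suffices to treat $d=2$, because we can add $\frac{\bar m}2x_3^2$ to the potential. For small $c_0$ we have $\gamma\le\sqrt{\bar m}$. Put $\nu=\sqrt{\bar m-\gamma^2/4}$ and $\varepsilon=\gamma/(2\sqrt{\bar m})$, and define $A_j$ by $\frac{2\nu}\gamma\log A_j=2\pi j^2$. For $x\in\mathbb C\setminus\{0\}$, set
\begin{gather*}
\mathsf n(x)=\varepsilon|x|\sin\Bigl(\arg x+\frac{2\nu}\gamma\log|x|\Bigr),\qquad\tau(r)=\sum_{j\ge1}\tau_0\Bigl(\frac{2\nu}\gamma\log\frac{A_j}r\Bigr),\\
\alpha(\vartheta)=-8\gamma\nu\sin4\vartheta-4\gamma^2\cos^42\vartheta .
\end{gather*}
Let $\chi$ be a fixed smooth cutoff that vanishes on $[0,1]$ and equals $1$ on $[2,\infty)$. Define
\[
U=\frac{\bar m}2|x|^2+\Phi,\qquad\Phi=\chi(\varepsilon|x|)\Bigl(\frac12\alpha(\arg x)\,\mathsf n^2+\gamma\sqrt{\bar m}\,\tau(|x|)\varphi(\mathsf n)\Bigr).
\]
For $0\le l\le3$, we have $\norm{\nabla^l\mathsf n}\le C(\varepsilon|x|)^{1-l}$. The $l$-th derivatives of the coefficients of $\mathsf n^2$ and $\varphi(\mathsf n)$ in $\Phi$ are at most $C\gamma\sqrt{\bar m}\,(\varepsilon|x|)^{-l}$. These constants are universal, so
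\[
\norm{\nabla^2\Phi}+\norm{\nabla^3\Phi}\le C\gamma\sqrt{\bar m}.
\]
Since $\varrho\ge\gamma_*\sqrt{\bar m/2}$, the right side is at most $\varrho$ when $c_0$ is small. Thus $U\in\mathcal U_2$.

The function $\mathsf n$ vanishes on the spiral $\bar x_j(s)=A_je^{(-\gamma/2+i\nu)s}$, and hence so does $\nabla\Phi$. Therefore $\bar x_j$ solves the dynamics without noise. Along the spiral, $\nabla\mathsf n$ is the unit vector $e_s=\varepsilon(2\nu/\gamma+i)e^{i\nu s}$. As $j\to\infty$, locally uniformly in $s\ge0$ and $y$,
\[
\nabla U(\bar x_j(s)+y)-\nabla U(\bar x_j(s))\to\bar my+\alpha(\nu s)\langle y,e_s\rangle e_s+\gamma\sqrt{\bar m}\,\tau_0(\nu s)\varphi'(\langle y,e_s\rangle)e_s .
\]
Start the dynamics at $(\bar x_j(0),\dot{\bar x}_j(0)+re_0)$. By Gr\"onwall's inequality and dominated convergence, $Z_t-(\bar x_j(t),\dot{\bar x}_j(t))$ converges in $L^1$ to the solution of \eqref{eq:model} with
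\[
H_s=\bar mI_2+\alpha(\nu s)\,e_s\otimes e_s,\qquad\beta_s=\gamma\sqrt{\bar m}\,\tau_0(\nu s),\qquad\delta=\frac1{2\nu}.
\]

For $u=e^{-\gamma s/2}(\xi+i\eta)e_s$, the equation $\ddot u+\gamma\dot u+H_su=0$ becomes
\[
\ddot\xi-2\nu\dot\eta+\alpha(\nu s)\xi=0,\qquad\ddot\eta+2\nu\dot\xi=0 .
\]
Direct differentiation shows that a solution is
\[
\xi(s)=\exp\Bigl(-\gamma s-\frac\gamma{4\nu}\sin4\nu s\Bigr)\cos2\nu s,\qquad\eta(s)=2\nu\int_s^\infty\xi(s')\,\D s' .
\]
It satisfies $\langle e_s,u_s\rangle>0$ on $[0,\delta]$, and $|(u_t,\dot u_t)|\le Ce^{-3\gamma t/2}$. So the right side of \eqref{eq:second} is at least $ce^{\gamma t/2}$. Since $f_t$ is linear, subtracting the spiral does not change second differences. Now \eqref{eq:use} proves (iii) for $t\ge\delta$. \qed

\end{document}
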